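\documentclass[12pt]{amsart}
\usepackage[margin=1.25in,letterpaper,portrait]{geometry}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand\qbin[3]{\left[\begin{matrix} #1 \\ #2 \end{matrix} \right]_{#3}}
\newcommand{\vep}{\varepsilon}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand\FF{\mathbb{F}}
\newcommand{\Fq}{\FF_q}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GU{\mathrm{GU}}
\newcommand\SU{\mathrm{SU}}
\newcommand{\GLU}{\mathrm{GL}^\vep}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ol}{\overline}
\newcommand\rk{\operatorname{rk}}
\newcommand\nul{\operatorname{null}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Irr{\operatorname{Irr}}

\title[Factorizations of Singer cycles]{A short count of the factorizations of Singer cycles in linear and unitary groups}
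\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewis and Vinroot found the number of ways to write a Singer cycle as a product of $\ell$ reflections in any group between $\SL_n(q)$ and $\GL_n(q)$, or between $\SU_n(q)$ and $\GU_n(q)$.  Their proof rests on Deligne--Lusztig theory.  We give a short proof that treats all of these groups at once and evaluates no irreducible character.  A Gauss sum shows that certain weighted counts are polynomials in $(\pm q)^n$, and a divisibility argument, needed only when $n$ is a large prime, identifies the polynomials.  The same proof counts the factorizations of any irreducible element into reflections with prescribed determinants, confirming a conjecture of Lewis and Vinroot.
\end{abstract}

\maketitle

\tableofcontents

The formulae proved here descend from a classical count in the symmetric group and its extension to reflection groups.
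\begin{theorem*}[\cite{Hurwitz, Denes, Chapoton, Bessis}]
An $n$-cycle is a product of $n - 1$ transpositions in exactly $n^{n - 2}$ ways.  In an irreducible well-generated complex reflection group $W$ of rank $N$, a Coxeter element of order $h$ is a product of $N$ reflections in exactly $N!\, h^N/|W|$ ways.
\end{theorem*}
Lewis, Reiner, and Stanton found a counterpart over finite fields, with Singer cycles in place of Coxeter elements.  (Terminology is recalled in Section~\ref{sec:background}.)
\begin{theorem*}[{\cite[Thm.~1.1]{LRS}}]
For $n \geq 2$, a Singer cycle of $\GL_n(q)$ is a product of $n$ reflections in exactly $(q^n - 1)^{n - 1}$ ways.
\end{theorem*}
Lewis and Vinroot \cite{LV} extended this in three theorems, of which we give a new proof.  In the statements, $G$ is a nontrivial\footnote{The trivial group occurs only for $n = 1$.  It has no reflections, and is also set aside in \cite[\S2.5]{LV}.} group with $\SL_n(q) \leq G \leq \GL_n(q)$ or $\SU_n(q) \leq G \leq \GU_n(q)$.  We put $X = \det(G)$, and we put $\vep = 1$ in the linear case and $\vep = -1$ in the unitary case.

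\begin{main}[\cite{LV}]\label{main:short}
If $c$ is a Singer cycle of $G$, of order $h$, then the shortest factorizations of $c$ into reflections of $G$ have length $n$, and there are $h^{n - 1}$ of them.
\end{main}

The linear and unitary answers are related by \emph{Ennola duality}, the substitution $q \mapsto -q$.

\begin{main}[\cite{LV}]\label{main:ennola}
For each odd $n$ there is a polynomial $P$ such that a Singer cycle has $P(q)$ factorizations into $n$ reflections in $\GL_n(q)$, and $P(-q)$ in $\GU_n(q)$.  There is likewise such a polynomial for the groups $\SL_n(q)$ and $\SU_n(q)$ that contain a Singer cycle.
\end{main}

For longer factorizations we need the notation
\[
[n]_z := \frac{z^n - 1}{z - 1}, \qquad
\qbin{k}{j}{z} := \prod_{i = 0}^{j - 1} \frac{z^k - z^i}{z^j - z^i} \qquad (j, k \geq 0).
\]
The Gaussian binomial coefficient on the right vanishes when $k < j$.

\begin{main}[\cite{LV}]\label{main:longer}
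If $c$ is a Singer cycle of $G$ and $\ell \geq n$, then $c$ is a product of $\ell$ reflections of $G$ in exactly
\[
[n]_{\vep q}^{\ell - 1} \sum_{i = 0}^{\ell - n} (-1)^i \binom{\ell}{i} \qbin{\ell - i - 1}{n - 1}{\vep q} |X|^{\ell - i - 1}
\]
ways.
\end{main}

At no extra cost, our argument gives the following refinement.  It is \cite[Conj.~3.1]{LV}; for Singer cycles of $\GL_n(q)$ with $q > 2$ it is \cite[Thm.~1.3]{LRS}.

\begin{main}\label{main:refined}
Let $c \neq 1$ be an irreducible element of $G$.  Suppose that $a_1, \ldots, a_\ell \in X$ have product $\det(c)$ and that exactly $m$ of them equal $1$.  Then the number of factorizations $c = t_1 \cdots t_\ell$ into reflections of $G$ with $\det(t_i) = a_i$ for all $i$ is
\[
[n]_{\vep q}^{\ell - 1} \sum_{i = 0}^{\min(m, \ell - n)} (-1)^i \binom{m}{i} \qbin{\ell - i - 1}{n - 1}{\vep q}.
\]
\end{main}

The proofs in \cite{LRS, LV} evaluate Frobenius's character sum.  They use Green's classification of the characters of $\GL_n(q)$ and, in \cite{LV}, Lusztig induction and Kawanaka's theorem on Green functions; the case $|X| = 1$ needs a separate computation.  We use none of this machinery.  Instead we fix $q$ and $\ell$ and let $n$ vary.  The counts we want can be read off from moments of the fixed space dimension of $t_\ell \cdots t_1 c^{-1}$.  A Gauss sum shows that each moment has the form $Y^\ell \Phi(Y)$, where $Y = (\vep q)^n$ and $\Phi$ is a polynomial of degree at most $\ell$ that does not depend on $n$.  When $n$ is a large prime, the moment is divisible by $[n]_{\vep q}^\ell$.  This forces $\Phi$ to be a constant multiple of $(Y - 1)^\ell$, and the constant comes from counting matrices by rank.

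The ingredients have precedents.  Douvropoulos \cite{Douvropoulos} used divisibility of central characters to avoid character tables when factoring Coxeter elements.  The divisibility step here adapts Burnside's arguments on character degrees and zeros (see \cite[Ch.~3]{Isaacs}).  Proposition~\ref{prop:matrix} is a variant of Coxeter's calculation for a product of reflections \cite{Coxeter}, and is related to Wall's form \cite{Wall}.  The Gauss sums are those that underlie the Weil characters \cite{Gerardin}.  Polynomiality in $q^n$ is known for structure constants of the centers of these group algebras \cite{Meliot, KannanRyba}, and fixed space dimensions were applied to factorization problems in \cite{HLR}.  No result of these papers is assumed.

Section~\ref{sec:background} collects standard facts, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:final} has some remarks and questions.

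\section{Background}\label{sec:background}

\subsection{Linear and unitary groups}

Fix a prime power $q$ and a sign $\vep$, and put
\[
z := \vep q, \qquad [n] := [n]_z.
\]
In the \defn{linear case} $\vep = 1$, let $K = \Fq$ and $\GLU_n = \GL_n(q)$.  In the \defn{unitary case} $\vep = -1$, let $K = \FF_{q^2}$, write $\ol{x} = x^q$, let $g^*$ be the conjugate transpose of $g$, and let $\GLU_n = \GU_n(q) = \{g \in \GL_n(K) : g^* g = 1\}$.  In both cases
\begin{equation}\label{eq:order}
|\GLU_n| = q^{\binom{n}{2}} \prod_{i = 1}^n |z^i - 1|.
\end{equation}
The determinants of elements of $\GLU_n$, and also its scalar matrices, form the cyclic group $D := \GLU_1$ of order $q - \vep$.  The groups $G$ of the introduction are the groups $\{g \in \GLU_n : \det(g) \in X\}$ for $X \leq D$.

We write $\nul(H)$ for the dimension of the kernel of a square matrix $H$, and $\kappa(g) := \nul(g - 1)$.  A \defn{reflection} is an element $t$ with $\kappa(t) = n - 1$.

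One convention lets us handle the two cases together.  A \defn{starred $k \times j$ matrix} is a $k \times j$ matrix $W$ over $K$ together with a $j \times k$ matrix $W^*$.  In the unitary case $W^*$ is the conjugate transpose of $W$; \emph{in the linear case $W^*$ is arbitrary}, and a sum over $W$ runs over all pairs $(W, W^*)$.  When $j = 1$ we speak of a \defn{starred vector} of length $k$.  Let $\HH_k$ be the set of Hermitian $k \times k$ matrices in the unitary case, and the set of all $k \times k$ matrices in the linear case.  In either case $\HH_k$ is an $\Fq$-space of dimension $k^2$ that contains every $WW^*$, and $\tr(HH')$ is a nondegenerate $\Fq$-valued bilinear form on it.

\subsection{Irreducible elements and Singer cycles}

An element of $\GLU_n$ is \defn{irreducible} if the only subspaces of $K^n$ that it preserves are $0$ and $K^n$.  A \defn{Singer cycle} of $G$ is an element of largest order among the irreducible elements of $G$.  The next facts are well known (see \cite{Huppert}).

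\begin{proposition}\label{prop:torus}
The group $\GLU_n$ has irreducible elements if and only if $\vep^{n - 1} = 1$.  If $c$ is one of them, then $L = K[c]$ is a field of degree $n$ over $K$, and the centralizer of $c$ in $\GLU_n$ is the cyclic group $T = L \cap \GLU_n$, of order $(q - \vep)[n]$.  Any Singer cycle of $G$ has order $|X| \cdot [n]$.
\end{proposition}
\begin{proof}
If $c$ is irreducible, then $L$ is a field over which $K^n$ is one-dimensional, so $L$ is the set of all matrices commuting with $c$.  In the linear case $T = L^\times$.  In the unitary case, $x \mapsto x^*$ is an involution of $L \cong \FF_{q^{2n}}$ that is nontrivial on $K$.  Hence $x^* = x^{q^n}$, the integer $n$ is odd, and $T$ is cyclic of order $q^n + 1$.  Conversely, irreducible elements are obtained by letting an element of order $q^n - \vep$ act by multiplication on $\FF_{q^n}$ or, for $n$ odd, on $\FF_{q^{2n}}$ with the Hermitian form $\operatorname{Tr}_{\FF_{q^{2n}}/K}(x^{q^n} y)$.

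On $T$ the determinant is the norm from $L$ to $K$, which is $x \mapsto x^{[n]}$.  (In the unitary case, note that $z^n \equiv 1$ modulo $|T|$ and $n$ is odd.)  Its kernel has order $[n]$, so it maps $T$ onto $D$.  If $c \in G$, then $T \cap G$ is therefore cyclic of order $|X| \cdot [n]$, and its generators are irreducible because $c$ is a power of each.
\end{proof}

\subsection{Gauss sums and ranks}

Fix a nontrivial additive character $\psi$ of $\Fq$.

\begin{proposition}\label{prop:gauss}
For $H \in \HH_k$ we have $\sum_v \psi(v^* H v) = z^{2k - \rk(H)}$, where $v$ runs over the starred vectors of length $k$.
\end{proposition}
\begin{proof}
After a change of variables, $H$ is diagonal with entries $0$ and $1$, and the sum factors.  An entry $0$ contributes $q^2 = z^2$.  An entry $1$ contributes $\sum_{x, y \in \Fq} \psi(xy) = q$ in the linear case, and $\sum_{x \in K} \psi(x\ol{x}) = 1 - (q + 1) = -q$ in the unitary case.
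\end{proof}

\begin{proposition}\label{prop:ranks}
The average of $\qbin{\nul(H)}{j}{z}$ over $H \in \HH_\ell$ is $\qbin{\ell}{j}{z} (\vep z^\ell)^{-j}$.
\end{proposition}
\begin{proof}
Both sides vanish if $j > \ell$, so let $j \leq \ell$.  Put $x = \vep z^\ell$, so that $|\HH_\ell| = x^\ell$.  The number of matrices of rank $r$ in $\HH_\ell$ is
\[
\qbin{\ell}{r}{z} \prod_{i = 0}^{r - 1} (x - z^i).
\]
This classical count comes from choosing the kernel and then an injective map, or a nondegenerate Hermitian form, on the quotient; for the unitary case see \cite{CarlitzHodges} or \cite[Appendix]{Schmidt}.  Hence the sum over $\HH_\ell$ is
\[
\sum_r \qbin{\ell - r}{j}{z} \qbin{\ell}{r}{z} \prod_{i = 0}^{r - 1} (x - z^i)
= \qbin{\ell}{j}{z} \sum_r \qbin{\ell - j}{r}{z} \prod_{i = 0}^{r - 1} (x - z^i)
= \qbin{\ell}{j}{z} x^{\ell - j},
\]
by the $q$-binomial theorem.
\end{proof}

\subsection{Characters}\label{sec:characters}

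We extend functions on a finite group $\Gamma$ linearly to its group algebra.  Besides the orthogonality relations, we use the following fact \cite[Ch.~3]{Isaacs}.  If $R$ is central in $\mathbb{Z}\Gamma$ and $\chi \in \Irr(\Gamma)$, then $R$ acts in the representation of $\chi$ by the scalar $\omega_\chi(R) = \chi(R)/\chi(1)$, which is an algebraic integer.  Divisibility always refers to the ring of algebraic integers.  By B\'ezout's identity, if $b$ and $k$ are coprime integers and $\xi$ is an algebraic integer with $b \mid k\xi$, then $b \mid \xi$.

\section{Proofs of the main theorems}\label{sec:proofs}

It is convenient to count the identity as a reflection of determinant $1$, with multiplicity $[n]$.  For $a \in D$, define a central element of $\mathbb{Z}\GLU_n$ by
\begin{equation}\label{eq:R}
R_a := \sum_{\det(g) = a} \qbin{\kappa(g)}{n - 1}{z} g \;=\; \delta_{a, 1} [n] \cdot 1 + \sum_{\substack{t \text{ a reflection} \\ \det(t) = a}} t.
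\end{equation}
Until Section~\ref{sec:completing}, fix integers $j, \ell \geq 0$ and elements $a_1, \ldots, a_\ell \in D$, but do not fix $n$.  Let $F(g) := z^{j \kappa(g)}$.  We will compare the \defn{moments}
\[
M(c) := F(R_{a_\ell} \cdots R_{a_1} c^{-1})
\qquad \text{and} \qquad
\mu := \frac{1}{|\HH_\ell|} \sum_{H \in \HH_\ell} z^{j \nul(H)},
\]
where $c \neq 1$ is irreducible in $\GLU_n$ and $F$ is extended linearly.  Note that $M(c)$ is an integer.

\subsection{Products of reflections}

We first parametrize the reflections by starred vectors.  For each $a \in D$ choose $d_a \in K^\times$, subject in the unitary case to $\ol{d_a} = -a d_a$; this is possible by Hilbert's Theorem~90.  Put $s_a = (1 - a) d_a$.  In the unitary case $s_a = d_a + \ol{d_a}$, so $s_a \in \Fq$ in both cases.

\begin{proposition}\label{prop:vectors}
Let $v$ run over the starred vectors of length $n$ with $v^* v = s_a$.  Then the matrices $1 - d_a^{-1} v v^*$ lie in $\GLU_n$, and their sum in the group algebra is
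\[
S_a := (q - \vep) R_a + \delta_{a, 1} z^n \cdot 1.
\]
\end{proposition}
\begin{proof}
The condition $v^* v = s_a$ says that $1 - d_a^{-1} v v^*$ has determinant $a$.  In the linear case, each matrix of rank one equals $v v^*$ for exactly $q - 1$ starred vectors.

In the unitary case, every reflection has the form $1 - \eta u u^*$ with $\eta \neq 0$ and $u \neq 0$, since its fixed space is orthogonal to the image of $t - 1$.  Such a matrix is unitary exactly when $\eta + \ol{\eta} = \eta \ol{\eta}\, u^* u$, and this holds for $\eta = d_a^{-1}$ and $u = v$.  The determinant of a unitary reflection $1 - \eta u u^*$ is thus $-\eta/\ol{\eta}$.  If this equals $a$, then $\eta d_a$ lies in $\Fq^\times$ and is the norm of exactly $q + 1$ scalars.  So the reflection arises from exactly $q + 1$ vectors $v$.

Finally, the identity arises when $v v^* = 0$, which requires $a = 1$.  The number of such $v$ is $2q^n - 1$ in the linear case and $1$ in the unitary case, that is, $(q - \vep)[n] + z^n$.
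\end{proof}

Write $d_i = d_{a_i}$ and $s_i = s_{a_i}$.  Fix distinct $\alpha, \beta \in K$, with $\beta = \ol{\alpha}$ in the unitary case.  Let $\Lambda \in \HH_\ell$ have entries $\alpha$ above the diagonal, $0$ on it, and $\beta$ below it, and let $e_i = (\alpha - \beta) d_i - \alpha s_i$.  Then $e_i \in \Fq$, since in the unitary case $e_i = -\ol{\alpha} d_i - \alpha \ol{d_i}$.  None of these data depends on $n$.

Given an irreducible $c \neq 1$ in $\GLU_n$, form its Cayley transform
\[
\gamma := \alpha - (\alpha - \beta)(1 - c)^{-1}.
\]
Clearly $K[\gamma] = K[c]$, and $\gamma \in \HH_n$ because $(1 - c)^{-1} + (1 - c^{-1})^{-1} = 1$.  To any starred vectors $v_1, \ldots, v_\ell$ of length $n$ we attach the matrix $H(v) \in \HH_\ell$ with entries
\[
H(v)_{ik} := \delta_{i,k}\, e_i + v_i^* (\gamma - \Lambda_{ik}) v_k .
\]

\begin{proposition}\label{prop:matrix}
If $v_i^* v_i = s_i$ and $t_i = 1 - d_i^{-1} v_i v_i^*$ for all $i$, then
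\[
\kappa(t_\ell \cdots t_1 c^{-1}) = \nul H(v).
\]
\end{proposition}
\begin{proof}
The left side is the dimension of the space of $x \in K^n$ with $t_\ell \cdots t_1 x = cx$.  For any $x \in K^n$, the triangular system
\begin{equation}\label{eq:y from x}
d_i y_i = v_i^* \Bigl(x - \sum_{k < i} y_k v_k\Bigr) \qquad (1 \leq i \leq \ell)
\end{equation}
has a unique solution $y \in K^\ell$, and by induction $t_i \cdots t_1 x = x - \sum_{k \leq i} y_k v_k$.  So $t_\ell \cdots t_1 x = cx$ if and only if $(1 - c)x = \sum_k y_k v_k$, that is,
\begin{equation}\label{eq:x from y}
(\alpha - \beta) x = (\alpha - \gamma) \sum_k y_k v_k.
\end{equation}
In a solution $(x, y)$ of \eqref{eq:y from x} and \eqref{eq:x from y}, each of $x$ and $y$ determines the other.  Eliminating $x$ leaves
\[
(\alpha - \beta) d_i y_i + \sum_{k < i} v_i^* (\gamma - \beta) v_k\, y_k + \sum_{k \geq i} v_i^* (\gamma - \alpha) v_k\, y_k = 0 \qquad (1 \leq i \leq \ell),
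\]
which is the system $H(v) y = 0$.
\end{proof}

\subsection{The moments are polynomials}

\begin{proposition}\label{prop:polynomial}
There is a polynomial $\Phi \in \mathbb{Q}[Y]$ of degree at most $\ell$ such that
\[
M(c) = z^{n\ell}\, \Phi(z^n)
\]
for every $n > j$ and every irreducible $c \neq 1$ in $\GLU_n$.  The coefficient of $Y^\ell$ in $\Phi$ is $\mu/(z(z - 1))^{\ell}$.
\end{proposition}
\begin{proof}
We first treat $M' := F(S_{a_\ell} \cdots S_{a_1} c^{-1})$.  By Propositions~\ref{prop:vectors} and~\ref{prop:matrix}, this is the sum of $z^{j \nul H(v)}$ over all $(v_1, \ldots, v_\ell)$ with $v_i^* v_i = s_i$.  Taking the $j$th power of the formula in Proposition~\ref{prop:gauss} gives
\begin{equation}\label{eq:W}
z^{j \nul(H)} = z^{-j\ell} \sum_W \psi\bigl(\tr(H W W^*)\bigr) \qquad (H \in \HH_\ell),
\end{equation}
where $W$ runs over the starred $\ell \times j$ matrices.  We impose each condition $v_i^* v_i = s_i$ by averaging $\psi(\lambda_i(v_i^* v_i - s_i))$ over $\lambda_i \in \Fq$.  This yields
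\begin{equation}\label{eq:fourier}
M' = \frac{1}{q^{\ell} z^{j\ell}} \sum_{W, \lambda} \psi\Bigl(\sum_i (e_i A_{ii} - \lambda_i s_i)\Bigr) \sum_{v_1, \ldots, v_\ell} \psi\Bigl(\sum_{i, k} v_i^* (A_{ik} \gamma + B_{ik}) v_k\Bigr),
\end{equation}
where the $v_i$ are now unrestricted, $A$ is the transpose of $W W^*$, and $B_{ik} = \delta_{i,k} \lambda_i - A_{ik} \Lambda_{ik}$.  The matrices $A, B \in \HH_\ell$ depend only on $W$ and $\lambda$.

The inner sum in \eqref{eq:fourier} is the Gauss sum of the block matrix $(A_{ik}\gamma + B_{ik}) \in \HH_{n\ell}$.  Since $K^n$ is one-dimensional over the field $K[\gamma]$, this matrix has rank $n\rho$, where $\rho$ is the rank of the $\ell \times \ell$ matrix $\gamma A + B$ over $K[\gamma]$.  Let $\xi$ be an indeterminate.  Every minor of $\xi A + B$ is a polynomial in $\xi$ of degree at most $\rk(A) \leq j < n$.  As $\gamma$ has degree $n$ over $K$, such a minor vanishes at $\gamma$ only if it vanishes identically.  So $\rho$ is the rank of $\xi A + B$ over $K(\xi)$, \emph{which depends on neither $n$ nor $c$}.

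By Proposition~\ref{prop:gauss}, the inner sum is $(z^n)^{2\ell - \rho}$, with $0 \leq \rho \leq \ell$.  Thus $M'$ is $z^{n\ell}$ times a fixed polynomial in $z^n$ of degree at most $\ell$.  Its top coefficient comes from the terms with $\rho = 0$, which are those with $W W^* = 0$ and $\lambda = 0$.  This coefficient is
\[
q^{-\ell} z^{-j\ell} \cdot \#\{W : W W^* = 0\} = q^{-\ell} \mu,
\]
as one sees by averaging \eqref{eq:W} over $H \in \HH_\ell$.

Now substitute $(q - \vep) R_a = S_a - \delta_{a, 1} z^n$ into $(q - \vep)^\ell M(c)$ and expand.  One term is $M'$.  Each other term is $(-z^n)^k$, for some $k \geq 1$, times the analogue of $M'$ for a sequence of length $\ell - k$; so it is $z^{n\ell}$ times a fixed polynomial in $z^n$ of degree less than $\ell$.  Since $q(q - \vep) = z(z - 1)$, we obtain $\Phi$ with the stated top coefficient.  Its coefficients are rational because it takes rational values at infinitely many integers.
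\end{proof}

\subsection{Divisibility in large prime dimension}

\begin{proposition}\label{prop:divisible}
If $n > 2(q + 1)$ is prime and $c$ is a Singer cycle of $\GLU_n$, then $[n]^\ell$ divides $M(c)$.
\end{proposition}
\begin{proof}
Write $\Gamma = \GLU_n$ and $b = [n]$.  By Proposition~\ref{prop:torus}, $T = \langle c \rangle$ has order $(q - \vep) b$ and is the centralizer of each of its generators.

\smallskip
\emph{Step 1: the primes dividing $b$.}
Let $r$ be such a prime, so that $z^n \equiv 1 \pmod r$.  If $z \equiv 1$, then $n \equiv b \equiv 0$, so $r = n$ divides $z - 1$; this is impossible since $n > q + 1$.  Thus $z$ has order $n$ modulo $r$.  It follows that $r > n$ and, by \eqref{eq:order}, that $b$ is coprime to $|\Gamma|/b$.  Since $b < n^n$, the number $k$ of primes dividing $b$ is less than $n$.  Hence Euler's function satisfies
\[
\frac{\varphi(b)}{b} \geq \prod_{i = 1}^k \Bigl(1 - \frac{1}{n + i}\Bigr) = \frac{n}{n + k} > \frac{1}{2}.
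\]

\smallskip
\emph{Step 2: if $\chi \in \Irr(\Gamma)$ and $\chi(c^{-1}) \neq 0$, then $\chi(1)$ is coprime to $b$.}
Suppose that a prime $r$ divides both.  The class of $c^{-1}$ has size $|\Gamma|/|T|$, which is prime to $r$, and $\chi(1)$ divides $\chi(c^{-1}) |\Gamma|/|T|$ by Section~\ref{sec:characters}.  So $\chi(c^{-1})/r$ is a nonzero algebraic integer.  Its images under the Galois group of the $|T|$th cyclotomic field are the numbers $\chi(g)/r$, for $g$ a generator of $T$, and their product is a nonzero integer.  By the inequality of arithmetic and geometric means,
\[
\sum_{\langle g \rangle = T} |\chi(g)|^2 \geq r^2 \varphi(|T|) \geq r^2 \varphi(b).
\]
Each of these $g$ has $|\Gamma|/|T|$ conjugates.  At most $n$ of the conjugates lie in $T$, because they are roots in the field $K[c]$ of one polynomial of degree $n$.  We reach the contradiction
\[
1 = \frac{1}{|\Gamma|} \sum_{g \in \Gamma} |\chi(g)|^2 \geq \frac{r^2 \varphi(b)}{n |T|} > \frac{r^2}{2n(q + 1)} > 1.
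\]

\smallskip
\emph{Step 3: a free action.}
Since $n$ is prime, every nonscalar element of $T$ generates the field $K[c]$ and so is irreducible.  It therefore commutes with no $g$ such that $0 < \kappa(g) < n$.  Thus $T$ permutes these elements $g$ by conjugation in orbits of size $|T|/|D| = b$.  Consequently, if $f$ is an integer-valued class function that vanishes where $\kappa = 0$, and $b \mid f(1)$, then
\[
b \Bigm| \sum_{g \in \Gamma} f(g) \chi(g) \qquad \text{for all } \chi \in \Irr(\Gamma).
\]
Taking for $f$ the coefficients of $R_a$ shows that $b$ divides $\chi(R_a) = \chi(1)\omega_\chi(R_a)$.  By Step~2, $b \mid \omega_\chi(R_a)$ whenever $\chi(c^{-1}) \neq 0$.  Next take $f = F - 1$, for which $f(1) = z^{jn} - 1$.  Since $\sum_g \chi(g)$ is $0$ or $|\Gamma|$, we find that $\frac{|\Gamma|}{b} \langle F, \chi\rangle$ is an algebraic integer for every $\chi$.

\smallskip
Finally, expanding $F$ in irreducible characters gives
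\[
\frac{|\Gamma|}{b} M(c) = \sum_{\chi \in \Irr(\Gamma)} \frac{|\Gamma|}{b} \langle F, \chi \rangle \cdot \chi(c^{-1}) \prod_{i = 1}^\ell \omega_\chi(R_{a_i}).
\]
Every term on the right is divisible by $b^\ell$, and $|\Gamma|/b$ is coprime to $b$.
\end{proof}

The last two propositions determine the moments in every dimension.

\begin{theorem}\label{thm:moments}
For every $n > j$ and every irreducible $c \neq 1$ in $\GLU_n$,
\[
M(c) = \bigl(z^{n - 1} [n]\bigr)^\ell \mu.
\]
\end{theorem}
\begin{proof}
Choose a positive integer $u$ such that $u\Phi(Y) = \sum_{i = 0}^\ell u_i (Y - 1)^i$ with all $u_i \in \mathbb{Z}$.  Suppose that $u_i \neq 0$ for some $i < \ell$, and take $i$ minimal.  For every large prime $N$, Propositions~\ref{prop:polynomial} and~\ref{prop:divisible} show that $[N]^{\ell}$ divides $u\Phi(z^N)$, as $[N]$ is coprime to $z$.  Since $z^N - 1 = (z - 1)[N]$, reducing modulo $[N]^{i + 1}$ shows that $[N]$ divides $u_i (z - 1)^i$.  This is false for large $N$.  Hence $\Phi$ is a constant multiple of $(Y - 1)^\ell$, and so
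\[
\Phi(Y) = \mu \left(\frac{Y - 1}{z(z - 1)}\right)^{\ell}.
\]
The result follows on setting $Y = z^n$ in Proposition~\ref{prop:polynomial}.
\end{proof}

\subsection{Completing the proofs of the main theorems}\label{sec:completing}

All four theorems are consequences of one product formula.

\begin{theorem}\label{thm:product}
Let $c \neq 1$ be irreducible in $\GLU_n$, and let $a_1, \ldots, a_\ell \in D$ have product $\det(c)$, where $\ell \geq 1$.  Then the coefficient of $c$ in $R_{a_1} \cdots R_{a_\ell}$ is
\[
[n]^{\ell - 1} \qbin{\ell - 1}{n - 1}{z}.
\]
\end{theorem}
\begin{proof}
The $R_a$ commute, so we may write the product as $R_{a_\ell} \sum_g p(g) g$, where $\sum_g p(g) g = R_{a_{\ell - 1}} \cdots R_{a_1}$.  If $p(g) \neq 0$ then $\det(c g^{-1}) = a_\ell$, and always $\kappa(cg^{-1}) = \kappa(gc^{-1})$.  So by \eqref{eq:R} the coefficient of $c$ is
\[
\sum_g p(g) \qbin{\kappa(g c^{-1})}{n - 1}{z}.
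\]
By definition, $\qbin{k}{n - 1}{z}$ is a polynomial in $z^k$ of degree $n - 1$.  Theorem~\ref{thm:moments} for $j = 0, \ldots, n - 1$ therefore shows that our sum is $(z^{n - 1}[n])^{\ell - 1}$ times the average of $\qbin{\nul(H)}{n - 1}{z}$ over $H \in \HH_{\ell - 1}$.  By Proposition~\ref{prop:ranks}, this is
\[
\bigl(z^{n - 1}[n]\bigr)^{\ell - 1} \qbin{\ell - 1}{n - 1}{z} \bigl(\vep z^{\ell - 1}\bigr)^{-(n - 1)},
\]
and $\vep^{n - 1} = 1$ by Proposition~\ref{prop:torus}.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{main:longer} and~\ref{main:refined}]
The sum of the reflections of $G$ is $\sum_{a \in X} R_a - [n]$.  Expand its $\ell$th power by the binomial theorem.  For $i < \ell$, exactly $|X|^{\ell - i - 1}$ sequences in $X^{\ell - i}$ have product $\det(c)$, and only these contribute to the coefficient of $c$.  The term $i = \ell$ contributes nothing, as $c \neq 1$.  By Theorem~\ref{thm:product}, the coefficient of $c$ is
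\[
\sum_{i = 0}^{\ell - 1} \binom{\ell}{i} (-[n])^i\, |X|^{\ell - i - 1}\, [n]^{\ell - i - 1} \qbin{\ell - i - 1}{n - 1}{z}.
\]
The terms with $i > \ell - n$ vanish, which gives Main Theorem~\ref{main:longer}.  For Main Theorem~\ref{main:refined}, expand $(R_1 - [n])^m \prod_{a_i \neq 1} R_{a_i}$ in the same way.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{main:short} and~\ref{main:ennola}]
A product of fewer than $n$ reflections fixes a nonzero vector, and $c$ does not.  For $\ell = n$, Main Theorem~\ref{main:longer} gives $(|X| \cdot [n])^{n - 1}$, which is $h^{n - 1}$ by Proposition~\ref{prop:torus}.  When $n$ is odd, this number is $(z^n - 1)^{n - 1}$ for $X = D$ and $[n]_z^{n - 1}$ for $X = \{1\}$.  Both are polynomials in $z = \vep q$ alone.
\end{proof}

\section{Further remarks and open questions}\label{sec:final}

\subsection{Comparison with random matrices}

When $\GLU_n$ has irreducible elements, the coefficients of $R_a$ are nonnegative and sum to $z^{n - 1}[n]$.  Choose each $t_i$ independently at random, with weights given by $R_{a_i}$.  Theorem~\ref{thm:moments} then says that $z^{\kappa(t_\ell \cdots t_1 c^{-1})}$ has the same first $n - 1$ moments as $z^{\nul(H)}$, for $H$ uniform in $\HH_\ell$.  (Such moments for a uniform element of a classical group are studied in \cite{FulmanStanton}.)  The agreement does not in general extend to the $n$th moment: that would make the coefficient of $c$ in $R_{a_1} \cdots R_{a_\ell}$ independent of the product $a_1 \cdots a_\ell$, which is false when $|D| > 1$ and $\ell \geq n$.

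\subsection{A combinatorial proof?}

Lewis, Reiner, and Stanton \cite[\S1]{LRS} asked for a bijective proof of their theorem, and we do not provide one.  Irreducible characters enter our argument only in Proposition~\ref{prop:divisible}.  Is there a combinatorial explanation for that divisibility?

\subsection{Extension to other groups}

Lewis and Vinroot conjecture that the count $h^{n - 1}$ also holds for Singer cycles of symplectic and minus-type orthogonal groups of dimension $n$ \cite[Conj.~3.3]{LV}, where the characters are harder to describe.  Since the argument above needs no character table, it is natural to try it there.  We have not carried this out.

\end{document}
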